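\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\mathfrak{o}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\arraystretch}{1.2}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sums of distinct units by rounding]{On sums of distinct units in totally complex quartic fields: a proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study number fields in which every algebraic integer is a sum of distinct units. Dombek, Mas\'akov\'a and Ziegler bounded the unit sum height of all totally complex quartic candidates for this property, using a computer search and a separate rewriting argument. We derive their theorem from a single rounding argument and three tables that can be checked by hand. The proof also lowers their bound $3$ to $2$ and establishes the property for one more field.
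\end{abstract}

\maketitle

\section{Introduction}

The study of sums of distinct units goes back to Jacobson~\cite{Jac}, who noticed that every algebraic integer of $\Q(\sqrt2)$ or $\Q(\sqrt5)$ is such a sum. Fields of this kind are called distinct unit generated, or DUG. The quadratic DUG fields were determined by \'Sliwa~\cite{Sli} and the complex cubic ones by Belcher~\cite{Bel}, and Narkiewicz~\cite[Problem~18]{Nar} asked for a description of all of them. Misawa, Sawa and \v{S}piranec~\cite{MSS} have recently shown that a field of unit rank at least two is DUG as soon as its units generate its ring of integers. Their result does not apply to totally complex quartic fields, which have unit rank one.

The following refinement of the DUG property is due to Thuswaldner and Ziegler~\cite{TZ}. We need it only when it is finite.

\begin{definition}
Let $K$ be a number field with maximal order $\ord$. The unit sum height $\omega(K)$ is the least $w$ such that every element of $\ord$ is a sum of units in which no unit occurs more than $w$ times. Thus $K$ is DUG if and only if $\omega(K)=1$.
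\end{definition}

Hajdu and Ziegler~\cite{HZ} showed that every totally complex quartic DUG field appears in Table~\ref{Tab:list}, and conjectured that all these fields are DUG. We reproduce the list and its markers from~\cite{DMZ}, writing $\zeta_\mu=e^{2\pi i/\mu}$. The last two fields have real embeddings, but our proof covers them as well.

\begin{table}[ht]
\caption{The list of Hajdu and Ziegler.}\label{Tab:list}
\begin{itemize}
\item $\Q(\zeta_5)$, $\Q(\zeta_8)$, $\Q(\zeta_{12})$;
\item $\Q(\gamma)$, where $\gamma$ has minimal polynomial $X^4-X+1$, $X^4+X^2-X+1$, $X^4+2X^2-2X+1^\dag$, $X^4-X^3+X+1^\ddag$, $X^4-X^3+X^2+X+1^\ddag$ or $X^4-X^3+2X^2-X+2^\dag$;
\item $\Q(\sqrt{a+b\zeta_4})$ for $(a,b)=(1,1)$, $(1,2)$, $(1,4)$, $(7,4)^\dag$;
\item $\Q(\sqrt{a+b\zeta_3})$ for $(a,b)=(2,1)$, $(4,1)$, $(8,1)$, $(3,2)$, $(4,3)$, $(7,3)$, $(11,3)$, $(5,4)$, $(9,4)$, $(13,4)$, $(12,5)$, $(11,7)$, $(9,8)$, $(15,11)$, $(19,11)^\dag$, $(17,12)^\dag$, $(17,16)^\dag$;
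\item $\Q(\zeta_4,\sqrt5)$, and $\Q(\zeta_3,\sqrt d)$ for $d=5,6,21$;
\item $\Q\big(\sqrt{-1-\sqrt2}\big)$, $\Q\big(\sqrt{-(1+\sqrt5)/2}\big)$.
\end{itemize}
\end{table}

The main result of~\cite{DMZ} reads as follows.

\begin{theorem}[Dombek, Mas\'akov\'a, Ziegler \cite{DMZ}]\label{Th:DMZ}
The unmarked fields in Table~\ref{Tab:list} are DUG. One has $\omega(K)\le2$ for the fields marked $\dag$, and $\omega(K)\le3$ for those marked $\ddag$.
\end{theorem}

The proof in~\cite{DMZ} has three parts. A greedy expansion reduces most fields to a finite set of critical points, sometimes more than fifty, which are then expanded by computer. The field defined by $X^4-X+1$ needs a long case analysis of rewriting rules. Several further fields are quoted from~\cite{HZ}.

Our purpose is to replace all three parts by one short argument. It uses no result of~\cite{DMZ} or~\cite{HZ}, and it proves the following statement, which contains Theorem~\ref{Th:DMZ}.

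\begin{theorem}\label{Th:main}
Every field $K$ in Table~\ref{Tab:list} satisfies $\omega(K)\le2$. The unmarked fields are DUG, and so is the field defined by $X^4-X^3+X+1$.
\end{theorem}

Section~\ref{Sec:context} explains the idea and its sources. In Section~\ref{Sec:rounding} we prove the rounding theorem. We apply it over $\Z[\zeta_4]$ and $\Z[\zeta_3]$ in Section~\ref{Sec:quadratic}, and over $\Z$ in Section~\ref{Sec:rest}, which completes the proof of Theorem~\ref{Th:main}.

\section{Connection to digit expansions and symbolic dynamics}\label{Sec:context}

As in~\cite{TZ,DMZ}, we look for finite expansions $\alpha=\sum_{n\in\Z}d_n\epsilon^n$ with a unit $\epsilon$ as base and with small digits $d_n$. If $\alpha=A(\epsilon)$ and $f(\epsilon)=0$, we may replace the polynomial $A$ by $A-fQ$ for any Laurent polynomial $Q$ with integral coefficients. We choose $Q$ as in a division with least remainder: expand $A/f$ in a Laurent series on the unit circle, and round the coefficients. For $f=X^4-X+1$, each coefficient of $A-fQ=f\cdot(A/f-Q)$ is then an integer of modulus at most $3/2$, so it is $0$ or $\pm1$. This replaces the rewriting argument of~\cite[Section~6]{DMZ}.

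The ingredients are known in other settings. Inverting $f$ on the unit circle, and multiplying a sequence of fractional parts by $f$, is how symbolic covers of toral automorphisms are built from homoclinic points. That method is due to Vershik and to Einsiedler and Schmidt~\cite{ES}; see the survey~\cite{Sch} and compare \cite[Lemma~4.1]{LS}. For the larger units we feed each rounded value into the next rounding. This is the greedy rule of noise-shaping quantization~\cite{CGKSY}, and the recursion is a perturbed shift radix system~\cite{KT}. Minimal polynomials and their multiples have been used to reduce digits in~\cite{FPS}, and unit equations in~\cite{Bel,KTZ}. The square and the hexagon below already occur in~\cite{DMZ}. What we add is the observation that rounding gives finite expansions whose digits are small enough for Theorem~\ref{Th:main}, with no critical points left over.

\section{Bounding the digits by rounding}\label{Sec:rounding}

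From now on $\zeta=\zeta_3$, and $R$ is one of the rings $\Z$, $\Z[i]$, $\Z[\zeta]$. Put $\F=\R$ if $R=\Z$ and $\F=\C$ otherwise. For $z\in\F$ let $[z]$ be an element of $R$ nearest to $z$. We break ties so that $z-[z]\in V$, where $V$ is
\begin{itemize}
\item the interval $[-\frac12,\frac12)$ if $R=\Z$,
\item the square $[-\frac12,\frac12)+i[-\frac12,\frac12)$ if $R=\Z[i]$,
\item the closed hexagon with vertices $i\xi/\sqrt3$, $\xi\in R^*$, if $R=\Z[\zeta]$.
\end{itemize}
Since $0\in R$, we have $|z-[z]|\le|z|$, and therefore $|[z]|\le2|z|$.

Call $f\in R[X]$ \emph{admissible} if it is monic, $f(0)\in R^*$, and $f$ has no zero on the unit circle.

\begin{theorem}\label{Th:round}
Let $\epsilon$ be a root of an admissible polynomial $f$. Suppose that $f=(1-\lambda X)h$, where $h=\sum_kh_kX^k\in\F[X]$, $\lambda\in\F$ and $|\lambda|<\frac12$. (The choice $\lambda=0$, $h=f$ is always allowed.) Then every $\alpha\in R[\epsilon]$ is a finite sum
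\[
\alpha=\sum_{n\in\Z}d_n\epsilon^n\qquad\text{with}\qquad d_n\in R\cap\sum_kh_kV.
\]
\end{theorem}

\begin{proof}
Write $\alpha=A(\epsilon)$ with $A\in R[X]$. The function $A/h$ has no pole on the unit circle, so it has a Laurent expansion $\sum_{n\in\Z}x_nX^n$ there, with $x_n\in\F$ and $\sum|x_n|<\infty$. Choose $n_0$ such that $|x_n|<\frac12$ for $n\le n_0$. Put $q_n=0$ for $n\le n_0$, and define the remaining $q_n$ by
\[
q_n=[x_n+\lambda q_{n-1}].
\]
This equation then holds for all $n\in\Z$, so $v_n:=x_n+\lambda q_{n-1}-q_n\in V$. Summing the inequalities $|q_n|\le2|x_n|+2|\lambda||q_{n-1}|$ gives
\[
(1-2|\lambda|)\sum_{n\le N}|q_n|\le2\sum_{n\in\Z}|x_n|\qquad\text{for every }N.
\]
Non-zero elements of $R$ have modulus at least $1$, so only finitely many $q_n$ are non-zero. Hence $Q=\sum q_nX^n$ and $D=A-fQ$ are Laurent polynomials over $R$, and $D(\epsilon)=\alpha$. On the unit circle
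\[
D=h\cdot\big(A/h-(1-\lambda X)Q\big)=h\cdot\sum_{n\in\Z}v_nX^n,
\]
so the coefficients of $D$ are $d_n=\sum_kh_kv_{n-k}$.
\end{proof}

A root $\epsilon$ of an admissible polynomial is a unit with $|\epsilon|\ne1$, so the units $\xi\epsilon^n$, with $\xi\in R^*$ and $n\in\Z$, are pairwise distinct. For an integer $w\ge1$ consider the property
\begin{itemize}
\item[$(P_w)$] every element of $R[\epsilon]$ is a sum of units $\xi\epsilon^n$, none of which occurs more than $w$ times.
\end{itemize}
It holds if each digit $d_n$ is a sum of elements of $R^*$, none occurring more than $w$ times. If $R[\epsilon]$ is the maximal order $\ord$ of $K$, then $(P_w)$ gives $\omega(K)\le w$.

To check that $\ord=R[\epsilon]$ we use a standard test (see e.g.~\cite{Nar}). Let $K$ be the fraction field of $R[\epsilon]$, let $f$ be the minimal polynomial of $\epsilon$ over $R$, and let $\delta$ be its discriminant. As $R$ is a principal ideal domain,
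\begin{equation}\label{Eq:index}
\delta=m^2\operatorname{disc}(\ord/R),
\end{equation}
where $m\in R$ is the index of $R[\epsilon]$ in $\ord$. A prime at which $f(X+1)$ is Eisenstein does not divide $m$. Thus $\ord=R[\epsilon]$ provided that
\begin{itemize}
\item[$(E)$] $f(X+1)$ is Eisenstein at every prime $p$ of $R$ with $p^2\mid\delta$.
\end{itemize}

\section{Application to quadratic extensions of $\Q(\zeta_4)$ and $\Q(\zeta_3)$}\label{Sec:quadratic}

We begin with the square, and treat the interval at the same time. For $f=\sum f_kX^k$ put $L(f)=\sum_k(|\Re f_k|+|\Im f_k|)$.

\begin{lemma}\label{lem:square}
Let $R=\Z$ or $\Z[i]$, and let $f$ be admissible with $\Re f_k<0$ for some $k$. If $L(f)\le2w+2$, then $(P_w)$ holds.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Th:round} with $\lambda=0$. A digit $d=\sum f_kv_k$, with $v_k\in V$, satisfies
\[
\Re d=\sum_k(\Re f_k\Re v_k-\Im f_k\Im v_k),\qquad
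\Im d=\sum_k(\Re f_k\Im v_k+\Im f_k\Re v_k).
\]
Each of these is a linear combination of numbers in $[-\frac12,\frac12)$, and the moduli of its coefficients add up to $L(f)$. Coefficients of both signs occur, so the values $\pm L(f)/2$ could only be reached by using the excluded endpoint $\frac12$. Hence the integers $\Re d$ and $\Im d$ have modulus less than $w+1$, that is, at most $w$.
\end{proof}

For the fields of this section we take
\[
f=X^2-tX-u,\qquad \delta=t^2+4u,\qquad 0\ne t\in R,\quad u\in R^*.
\]
Such an $f$ is admissible whenever $|\delta|>3$. Indeed, if one of its roots $\epsilon,\epsilon'$ has modulus $1$, then so has the other, and $|\delta|=|\epsilon-\epsilon'|^2=4-|t|^2\le3$. Note also that $f(X+1)=X^2+(2-t)X+f(1)$.

\begin{table}[ht]
\caption{The fields treated over $R=\Z[i]$.}\label{Tab:four}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline $K$ & $t$ & $u$ & $\delta$ & $|\delta|^2$ & $f(1)$ & $L(f)$ & $w$\\\hline\hline
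$\Q(i,\sqrt5)$ & $1$ & $1$ & $5$ & $25$ & & $3$ & $1$\\
$\Q(\sqrt{1+4i})$ & $1$ & $i$ & $1+4i$ & $17$ & & $3$ & $1$\\
$\Q(\sqrt{7+4i})^\dag$ & $2+i$ & $1$ & $7+4i$ & $65$ & & $5$ & $2$\\\hline
$\Q(\sqrt{1+i})$ & $2$ & $i$ & $4(1+i)$ & $2^5$ & $-1-i$ & $4$ & $1$\\
$\Q(\sqrt{1+2i})$ & $1+i$ & $-1$ & $(1+i)^2(1+2i)$ & $2^2\cdot5$ & $1-i$ & $4$ & $1$\\\hline
\end{tabular}
\end{table}

In each row of Table~\ref{Tab:four} we have $K=\Q(i,\sqrt\delta)$ and $|\delta|>3$. In the upper block $\delta$ is squarefree in $R$. In the lower block the only prime whose square divides $\delta$ is $1+i$; it divides $2-t$, and it divides $f(1)$ exactly once. So $(E)$ holds throughout, and Lemma~\ref{lem:square} gives $\omega(K)\le w$.

\medskip

Now let $R=\Z[\zeta]$. For $z\in\C$ put
\[
\|z\|=\max_{\xi\in R^*}\Re(\xi z).
\]
This is a norm on $\C$ as a real vector space. It is invariant under $R^*$, and $\|z\|\le|z|$.

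\begin{lemma}\label{lem:hexagon}
Let $R=\Z[\zeta]$ and let $f=X^2-tX-u$ be admissible. Then $(P_w)$ holds if $\|t\|\le3w$. Moreover $(P_1)$ holds if $t=4+\zeta$ and $\Re u<0$.
\end{lemma}

\begin{proof}
We claim that it is enough to find a factorization as in Theorem~\ref{Th:round} with
\begin{equation}\label{Eq:S}
S:=\sum_k\|h_k\|<3w+\tfrac32.
\end{equation}
Let $d=\sum h_kv_k$ be a digit, and let $\rho=e^{\pi i/3}$. The numbers $\rho,\rho^2$ form a $\Z$-basis of $R$ and span a sector of angle $\pi/3$. So for some $\xi\in R^*$ we have $\xi d=a\rho+b\rho^2$ with integers $a,b\ge0$. A linear function on $V$ is largest at a vertex, whence $\Im(zv)\le\|z\|/\sqrt3$ for $z\in\C$ and $v\in V$. Therefore
\[
a+b=\tfrac2{\sqrt3}\Im(\xi d)\le\tfrac23S<2w+1,
\]
and $d$ is a sum of at most $2w$ elements of $R^*$. Split them into at most $w$ groups of size at most two, and replace each group of the form $\eta+\eta$ by $\eta+\eta\rho+\eta\rho^{-1}$. No group now contains a repetition, and the claim follows.

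The two roots of $f$ are $\epsilon$ and $t-\epsilon=-u/\epsilon$. They give the same ring and the same units $\xi\epsilon^n$, so we may assume $|\epsilon|>1$.

Suppose that $|\epsilon|\le2$. Then $|t|\le|\epsilon|+|\epsilon|^{-1}\le\frac52$, and $|t|\neq\frac52$ because $|t|^2\in\Z$. With $h=f$ we get $S=2+\|t\|<\frac92$, which implies \eqref{Eq:S}.

Suppose that $|\epsilon|>2$. Then we may use
\[
f=(1-X/\epsilon)(-u-\epsilon X),\qquad S=1+\|\epsilon\|.
\]
Since $|\epsilon-t|=|u/\epsilon|<\frac12$, we have $S<\|t\|+\frac32$. This proves the first assertion.

For the second we need $\|\epsilon\|<\frac72$, where now $t=\frac72+\frac{\sqrt3}2i$. If $\xi\in R^*$ and $\xi\ne1$, then $\Re(\xi t)\le\frac52$, so $\Re(\xi\epsilon)<3$. It remains to bound $\Re\epsilon$. From $|\epsilon-t|<\frac12$ we get $\Re\epsilon>3$ and $|\Im\epsilon|<\sqrt3$, so $|\arg\epsilon|<\pi/6$. From $\Re u<0$ we get $|\arg(-u)|\le\pi/3$. Thus $\Re(-u/\epsilon)>0$, and $\Re\epsilon=\frac72-\Re(-u/\epsilon)<\frac72$.
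\end{proof}

The entries of Table~\ref{Tab:six} follow from the formulas
\begin{gather*}
(a+b\zeta)^2=a^2-b^2+(2ab-b^2)\zeta,\qquad |a+b\zeta|^2=a^2-ab+b^2,\\
\|a+b\zeta\|=\tfrac12\max\{|2a-b|,\,|2b-a|,\,|a+b|\}.
\end{gather*}

\begin{table}[ht]
\caption{The fields treated over $R=\Z[\zeta]$.}\label{Tab:six}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline $K$ & $t$ & $u$ & $\delta$ & $|\delta|^2$ & $f(1)$ & $\|t\|$ & $w$\\\hline\hline
$\Q(\zeta,\sqrt5)$ & $1$ & $1$ & $5$ & $25$ & & $1$ & $1$\\
$\Q(\zeta,\sqrt{21})$ & $1+2\zeta$ & $-1$ & $-7$ & $49$ & & $3/2$ & $1$\\
$\Q(\sqrt{5+4\zeta})$ & $1$ & $1+\zeta$ & $5+4\zeta$ & $21$ & & $1$ & $1$\\
$\Q(\sqrt{4+\zeta})$ & $1+\zeta$ & $1$ & $4+\zeta$ & $13$ & & $1$ & $1$\\
$\Q(\sqrt{7+3\zeta})$ & $2+\zeta$ & $1$ & $7+3\zeta$ & $37$ & & $3/2$ & $1$\\
$\Q(\sqrt{8+\zeta})$ & $3+\zeta$ & $-\zeta$ & $8+\zeta$ & $57$ & & $5/2$ & $1$\\
$\Q(\sqrt{12+5\zeta})$ & $3+\zeta$ & $1$ & $12+5\zeta$ & $109$ & & $5/2$ & $1$\\
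$\Q(\sqrt{9+8\zeta})$ & $3+2\zeta$ & $1$ & $9+8\zeta$ & $73$ & & $5/2$ & $1$\\
$\Q(\sqrt{9+4\zeta})$ & $3$ & $\zeta$ & $9+4\zeta$ & $61$ & & $3$ & $1$\\
$\Q(\sqrt{13+4\zeta})$ & $3$ & $1+\zeta$ & $13+4\zeta$ & $133$ & & $3$ & $1$\\
$\Q(\sqrt{11+3\zeta})$ & $4+\zeta$ & $-1-\zeta$ & $11+3\zeta$ & $97$ & & $7/2$ & $1$\\
$\Q(\sqrt{11+7\zeta})$ & $4+\zeta$ & $-1$ & $11+7\zeta$ & $93$ & & $7/2$ & $1$\\
$\Q(\sqrt{15+11\zeta})$ & $4+\zeta$ & $\zeta$ & $15+11\zeta$ & $181$ & & $7/2$ & $1$\\
$\Q(\sqrt{19+11\zeta})^\dag$ & $4+\zeta$ & $1+\zeta$ & $19+11\zeta$ & $273$ & & $7/2$ & $2$\\
$\Q(\sqrt{17+12\zeta})^\dag$ & $5+2\zeta$ & $-1-\zeta$ & $17+12\zeta$ & $229$ & & $4$ & $2$\\
$\Q(\sqrt{17+16\zeta})^\dag$ & $5+2\zeta$ & $-1$ & $17+16\zeta$ & $273$ & & $4$ & $2$\\\hline
$\Q(\zeta_{12})$ & $2\zeta$ & $1$ & $-4\zeta$ & $2^4$ & $-2\zeta$ & $2$ & $1$\\
$\Q(\sqrt{2+\zeta})$ & $2+2\zeta$ & $-1$ & $4\zeta(2+\zeta)$ & $2^4\cdot3$ & $-2\zeta$ & $2$ & $1$\\
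$\Q(\sqrt{3+2\zeta})$ & $2-2\zeta$ & $-1$ & $4\zeta^2(3+2\zeta)$ & $2^4\cdot7$ & $2\zeta$ & $3$ & $1$\\
$\Q(\sqrt{4+3\zeta})$ & $4+2\zeta$ & $1$ & $4(4+3\zeta)$ & $2^4\cdot13$ & $-4-2\zeta$ & $3$ & $1$\\
$\Q(\zeta,\sqrt6)$ & $2+4\zeta$ & $1$ & $-8$ & $2^6$ & $-2-4\zeta$ & $3$ & $1$\\\hline
\end{tabular}
\end{table}

In each row $|\delta|>3$, and $K=\Q(\zeta,\sqrt\delta)$ because $\zeta$ and $-3$ are squares in $R$. In the upper block $\delta$ is squarefree in $R$: the primes $5$ and $7$ are unramified, and in the other rows $|\delta|^2$ is squarefree. In the lower block the only prime whose square divides $\delta$ is $2$; it divides $2-t$, and it divides $f(1)$ exactly once. So $(E)$ holds throughout, and Lemma~\ref{lem:hexagon} gives $\omega(K)\le w$. Its second assertion covers the three rows with $t=4+\zeta$ and $w=1$, and its first assertion covers all others.

\section{The ten remaining fields}\label{Sec:rest}

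Here we use Lemma~\ref{lem:square} with $R=\Z$. If an algebraic unit other than $\pm1$ has a conjugate on the unit circle, then its minimal polynomial is palindromic. None of the minimal polynomials $f$ below is palindromic, so all are admissible, and each has a negative coefficient.

Eight of the fields are given in Table~\ref{Tab:list} as $\Q(\gamma)$, with $\gamma$ as in its second or last item. In seven cases $\gamma$ is a unit, and we take $\epsilon=\gamma$. In the eighth, $\gamma$ is a root of
\[
X^4-X^3+2X^2-X+2=(X^2+1)(X^2-X+1)+1,
\]
and we take $\epsilon=\gamma^2+1$. Then $\epsilon(\epsilon-\gamma)=-1$, so $\gamma=\epsilon+\epsilon^{-1}$. Hence $\Q(\epsilon)=\Q(\gamma)$ and $\epsilon=\epsilon^2+3+\epsilon^{-2}$. This gives the last row of Table~\ref{Tab:two}.

\begin{table}[ht]
\caption{The fields treated over $R=\Z$.}\label{Tab:two}
\begin{tabular}{|c|c|c|c|c|}
\hline $\epsilon$ & minimal polynomial $f$ & $\delta$ & $L(f)$ & $w$\\\hline\hline
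$\gamma$ & $X^4-X+1$ & $229$ & $3$ & $1$\\
$\gamma$ & $X^4+X^2-X+1$ & $257$ & $4$ & $1$\\
$\sqrt{-1-\sqrt2}$ & $X^4+2X^2-1$ & $-2^{10}$ & $4$ & $1$\\
$\sqrt{-(1+\sqrt5)/2}$ & $X^4+X^2-1$ & $-400$ & $3$ & $1$\\
$\gamma$ & $X^4-X^3+X+1^\ddag$ & $392$ & $4$ & $1$\\
$\gamma$ & $X^4-X^3+X^2+X+1^\ddag$ & $605$ & $5$ & $2$\\
$\gamma$ & $X^4+2X^2-2X+1^\dag$ & $2^4\cdot37$ & $6$ & $2$\\
$\gamma^2+1$ & $X^4-X^3+3X^2+1^\dag$ & $17\cdot41$ & $6$ & $2$\\\hline
\end{tabular}
\end{table}

Three of these discriminants are squarefree. For $\delta=-2^{10}$ and $\delta=2^4\cdot37$ we have $f(X+1)\equiv X^4\pmod 2$ and $f(1)=2$, so $(E)$ holds. For $\delta=-400$, $392$ and $605=5\cdot11^2$, an index $m>1$ in \eqref{Eq:index} would give a field discriminant of modulus at most $100$. This is impossible, since the discriminant of a quartic field has modulus at least $117$~\cite{May}. Thus $\ord=\Z[\epsilon]$ in every row, and Lemma~\ref{lem:square} gives $\omega(K)\le w$.

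Finally let $K=\Q(\zeta_\mu)$ with $\mu=5$ or $8$, and put $\epsilon=1+\zeta_\mu+\zeta_\mu^{-1}$. This real number has minimal polynomial $f=X^2-X-1$ or $f=X^2-2X-1$, respectively. By Lemma~\ref{lem:square}, every element of $\Z[\epsilon]$ is a sum of distinct units $\pm\epsilon^n$, which is Jacobson's observation. Since $\zeta_\mu^2=(\epsilon-1)\zeta_\mu-1$, we have
\[
\ord=\Z[\zeta_\mu]=\Z[\epsilon]+\zeta_\mu\Z[\epsilon].
\]
The units $\pm\epsilon^n$ are real and the units $\pm\zeta_\mu\epsilon^n$ are not, so $K$ is DUG.

We have now treated all $5+21+8+2=36$ fields of Table~\ref{Tab:list}, and Theorem~\ref{Th:main} is proved. \qed

\begin{remark}
The argument does not decide whether the seven fields with $w=2$ in Tables~\ref{Tab:four}--\ref{Tab:two} are DUG, as the conjecture of Hajdu and Ziegler predicts.
\end{remark}

\end{document}
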